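\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\title[Hypersurface convexity and Hodge forms]{A short proof of the Hodge extension criterion for hypersurface convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a compact sublevel set of a strictly plurisubharmonic function $\varphi$ defined on an open subset of a projective or Stein manifold $X$. Boudreaux, Gupta and Shafikov proved that every point outside $K$ lies on a positive divisor disjoint from $K$ exactly when $dd^c\varphi$ agrees near $K$ with a Hodge form on $X$. A short proof of this theorem is given. Both implications come from composing a local potential with a smoothing of $\max\{t,0\}$. No regularization of currents, no information on the topology of a neighborhood of $K$, and no adjustment of periods is needed.
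\end{abstract}

\maketitle

\section{Introduction}

Rational convexity of a compact set $K\subset\Cn$ means that the complement of $K$ is a union of algebraic hypersurfaces. Some of the most useful tests for this property are phrased in terms of K\"ahler forms. Duval--Sibony~\cite{DuSi95} proved that, among compact totally real submanifolds, the rationally convex ones are those on which some K\"ahler form on $\Cn$ pulls back to zero. Nemirovski~\cite{Ne08} treated compact sets $\{\varphi\le0\}$, where $\varphi$ is strictly plurisubharmonic but only locally defined. In that case the test is whether $dd^c\varphi$ can be continued from a neighborhood of the set to a K\"ahler form on $\Cn$.

On a projective manifold, Guedj~\cite{Gu99} defines rational convexity by using positive divisors in place of algebraic hypersurfaces. On a Stein manifold one may use either all complex hypersurfaces or only the principal ones; the definitions are recalled in Section~\ref{S:convexity}. Boudreaux--Gupta--Shafikov~\cite{BGS} extended Nemirovski's test to all three settings. The purpose of this note is to give a simpler proof of their results, which read as follows.

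\begin{theorem}[{\cite[Theorem~1.1]{BGS}}]\label{T:main}
Suppose that $\varphi$ is smooth and strictly plurisubharmonic on an open subset $U$ of a projective manifold $X$, and that $K=\{z\in U:\varphi(z)\le0\}$ is compact. Then $K$ is rationally convex precisely when some Hodge form on $X$ coincides with $dd^c\varphi$ near $K$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{BGS}}]\label{T:stein}
Let $U$, $\varphi$ and $K$ be as above, but with $X$ a Stein manifold. Then $K$ is convex with respect to hypersurfaces precisely when some Hodge form on $X$ coincides with $dd^c\varphi$ near $K$. It is convex with respect to principal hypersurfaces precisely when this form can be chosen exact.
\end{theorem}

The same construction gives, in a few more lines, the companion result for compact sets that are not assumed to be sublevel sets.

\begin{theorem}[{\cite[Theorem~1.3]{BGS}}]\label{T:char}
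A compact subset $K$ of a Stein manifold $X$ is convex with respect to (principal) hypersurfaces precisely when it has a basis of neighborhoods $\Om=\{\rho<0\}$ such that, near $\overline\Om$, the function $\rho$ is smooth and $dd^c\rho$ coincides with an (exact) Hodge form on $X$. For a compact set $K\ne X$ in a projective manifold, the existence of such a basis is equivalent to rational convexity.
\end{theorem}

The proof in \cite{BGS} follows methods of \cite{DuSi95} and \cite{Gu99} (we refer throughout to the first arXiv version of \cite{BGS}). To produce divisors, it passes to a smoothly bounded Stein neighborhood of $K$, trivializes a power of a line bundle there by means of its Chern class, and perturbs the metric until a pluriharmonic function has rational periods. It then derives exponential pointwise bounds from an $L^2$-estimate. To produce the Hodge form, it constructs positive currents with continuous potentials and smooths them by a Richberg-type argument, keeping track of the loss of positivity.

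Here all of this is replaced by two observations. First, if one flattens the metric near $K$ before solving the $\dbar$-equation, the weight on $K$ no longer depends on the power $k$ of the bundle. An error that tends to zero, however slowly, is then harmless. So a holomorphic trivialization near $K$ is unnecessary: local frames may be glued by a partition of unity, for those $k$ at which the $k$th powers of their constant transition functions are close to $1$. Second, the same flattening, applied to $-\log\|s\|$ for a section $s$ without zeros on $K$, gives a form that is already smooth and semipositive. There is then nothing to regularize.

Several of the ingredients have earlier sources. The flattening in Lemma~\ref{L:flat} is the device by which Nemirovski~\cite{Ne08} reduces his sufficient condition in $\Cn$ to a theorem of Duval--Sibony on semipositive forms. Proposition~\ref{P:section} is a variant of that theorem and of its generalizations in \cite{Gu99}, and the correction of a cut-off section by an $L^2$-estimate is taken from those papers. Proposition~\ref{P:form} is a smooth version of the construction with $\max\{\log|s|,G\}$ in \cite[Proposition~2.7]{Gu99} and \cite[Proposition~3.2]{BGS}. Nonholomorphic sections of powers of a flat bundle, with controlled derivatives, were used by Auroux--Gayet--Mohsen~\cite{AGM} along isotropic submanifolds. Selecting powers by Diophantine approximation is also a familiar device; see, e.g., Popovici~\cite{Po13}. Our contribution is the way these ideas are combined. No result of the papers just mentioned is used in the proofs.

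The criterion continues to be studied. Nemirovski--Reppekus--Shcherbina~\cite{NRS} derive from Theorem~\ref{T:char} a local maximum principle for meromorphically convex hulls. Shafikov~\cite{Sh26} shows that ``Hodge'' cannot in general be weakened to ``K\"ahler'' in Theorem~\ref{T:stein}.

\section{Convexity and positive line bundles}\label{S:convexity}

From now on, $X$ is a connected projective or Stein manifold of dimension $n\ge1$, and $K$ is nonempty (the empty case is trivial). We take $dd^c=\frac{i}{\pi}\partial\dbar$. Any other normalization can be absorbed into $\varphi$ without changing $K$. The \emph{curvature form} of a Hermitian holomorphic line bundle $L$ is $-dd^c\log\|\tau\|$, where $\tau$ is any local holomorphic frame. Multiplying the norm by $e^{-f}$ adds $dd^cf$ to it. The bundle is \emph{positive} if it has a smooth metric whose curvature form is K\"ahler. A \emph{Hodge form} is a K\"ahler form whose class is \emph{integral}, i.e., lies in the image of $H^2(X,\Z)\to H^2(X,\rl)$. Exact Hodge forms are called trivial in \cite{BGS}. We use two standard facts.

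\begin{itemize}
\item[(A)] A smooth closed real $(1,1)$-form is the curvature form of a Hermitian holomorphic line bundle if and only if its class is integral \cite[Theorem~V.13.9]{De12}. If $X$ is Stein and the form is exact, the bundle can be taken trivial. Indeed, write the form as $d(\beta+\bar\beta)$ with $\beta$ of type $(0,1)$. Then $\dbar\beta=0$, so $\beta=\dbar b$, and the form equals $dd^c(2\pi\operatorname{Im}b)$.
\item[(B)] If $X$ is Stein and $\gamma$ is a smooth real $(1,1)$-form, then $\gamma+dd^c\rho>0$ for some smooth function $\rho$: compose a strictly plurisubharmonic exhaustion function with a sufficiently rapidly increasing convex function. In particular, every holomorphic line bundle on $X$ is positive.
\end{itemize}

For brevity, call a compact set $K\subset X$ \emph{convex} if for each $p\in X\setminus K$ there are a positive line bundle $L$ and a holomorphic section $s$ of $L$ such that
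\begin{equation}\label{E:convex}
s(p)=0,\qquad K\cap s^{-1}(0)=\varnothing .
\end{equation}
For projective $X$ this is the definition of \emph{rational convexity}. For Stein $X$ it says that $X\setminus K$ is a union of complex hypersurfaces, because every hypersurface is the zero set of a section of a line bundle, and that bundle is positive by (B). This is \emph{convexity with respect to hypersurfaces}. \emph{Convexity with respect to principal hypersurfaces} is the stronger requirement that $L$ can always be taken trivial.

\section{Technical preliminaries}

Our analytic tool is H\"ormander's estimate. Given a K\"ahler form $\om$, let $dV$ be its volume form, and let $\Ric$ be the curvature form of the induced metric on the anticanonical bundle $K_X^*$. The following statement is \cite[Theorem~3.1]{De92}, applied to $(n,1)$-forms with values in $E\otimes K_X^*$.

\begin{theorem}[H\"ormander, Demailly]\label{T:L2}
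Let $\om$ be a K\"ahler form on a projective or Stein manifold $X$. Let $E$ be a holomorphic line bundle with a possibly singular Hermitian metric whose curvature current $\Theta$ satisfies $\Theta+\Ric\ge\om$. For every $\dbar$-closed, square integrable, $E$-valued $(0,1)$-form $v$, there is a section $u$ of $E$ with
\[
\dbar u=v,\qquad \int_X\|u\|^2\,dV\le C\int_X\|v\|^2\,dV,
\]
where $C$ is an absolute constant.
\end{theorem}

Fix a smooth convex function $\lambda:\rl\to\rl$ such that
\[
\lambda(t)=0\ \text{ for }t\le-1,\qquad \lambda(t)=t\ \text{ for }t\ge1 .
\]
For instance, convolve $\max\{t,0\}$ with an even mollifier. Note that $\lambda$, $\lambda'$ and $\lambda''$ are nonnegative.

\begin{lemma}\label{L:flat}
Let $\om$ be a K\"ahler form on $X$, and let $\psi$ be a smooth function on an open set $W\subset X$ with $dd^c\psi=\om$ on $W$. Suppose that $Q=\{z\in W:\psi(z)\le1\}$ is closed in $X$. Then $f=\lambda(\psi)-\psi$, extended by zero, is smooth on $X$, and the form $\theta=\om+dd^cf$ satisfies
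\[
\theta\ge0\ \text{ on }X,\qquad \theta=0\ \text{ on }\{\psi<-1\},\qquad \theta=\om\ \text{ on }X\setminus Q .
\]
\end{lemma}

\begin{proof}
The open sets $W$ and $X\setminus Q$ cover $X$. On the second, $f=0$. On the first, $\theta=dd^c\lambda(\psi)=\lambda'(\psi)\,\om+\lambda''(\psi)\,d\psi\wedge d^c\psi$.
\end{proof}

Each of the next two propositions gives one implication of the criterion.

\begin{Prop}\label{P:section}
In the setting of Lemma~\ref{L:flat}, suppose that $Q$ is compact and that $\om$ is the curvature form of a Hermitian holomorphic line bundle $L$. Let $K\subset\{\psi<-1\}$ be compact, and let $p\in X\setminus Q$. Then some power $L^k$, $k\ge1$, has a holomorphic section that vanishes at $p$ and has no zeros on $K$.
\end{Prop}

\begin{proof}
\emph{Step 1: smooth sections.} If $\tau$ is a holomorphic frame of $L$ over a coordinate ball in $W$, then $\psi+\log\|\tau\|$ is pluriharmonic. It is therefore the real part of a holomorphic function $G$, and the frame $e^{-G}\tau$ has norm $e^{-\psi}$. So we can cover $Q$ by finitely many open sets $B_j\Subset W\setminus\{p\}$, with holomorphic frames $\tau_j$ defined near $\overline{B_j}$ such that $\|\tau_j\|=e^{-\psi}$.

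The quotients $c_{jl}=\tau_j/\tau_l$ are holomorphic and of modulus one, hence locally constant. Thus they take only finitely many values on the compact sets $\overline{B_j}\cap\overline{B_l}$. By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers $k\to\infty$ along which the $k$th powers of all these values tend to $1$. All limits below are taken along this sequence.

Choose $\chi_j\in\cont_0^\infty(B_j)$ whose sum $\chi$ equals $1$ near $Q$, and put
\[
\sigma_k=\sum_j\chi_j\tau_j^k .
\]
This is a smooth section of $L^k$ on $X$ which vanishes near $p$. On $B_l$ we have $\sigma_k=a_{kl}\tau_l^k$, where $a_{kl}=\sum_j c_{jl}^k\chi_j$. Since the $c_{jl}$ are locally constant,
\begin{equation}\label{E:limit}
a_{kl}\to\chi\quad\text{and}\quad\dbar a_{kl}\to\dbar\chi\qquad\text{uniformly on }B_l .
\end{equation}

\smallskip
\emph{Step 2: weights.} Take coordinates $z$ centered at $p$ and a cutoff function $\eta$, supported in the chart and equal to $1$ near $p$. Let $g=n\eta\log|z|+\rho$, where $\rho=0$ if $X$ is projective, and $\rho$ is given by (B) with $\gamma=\Ric$ if $X$ is Stein. The function $n\eta\log|z|$ is plurisubharmonic near $p$, smooth elsewhere, and compactly supported. Hence there is an integer $m\ge1$ with
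\[
m\om+dd^cg+\Ric\ge\om\qquad\text{on }X.
\]
For $k\ge m$, give $L^k$ the norm $\|\cdot\|_k=\|\cdot\|\,e^{-(k-m)f-g}$, with $f$ and $\theta$ as in Lemma~\ref{L:flat}. Its curvature is $(k-m)\theta+m\om+dd^cg$, and $\theta\ge0$, so Theorem~\ref{T:L2} applies to it. On $B_l$,
\begin{equation}\label{E:norm}
\|\tau_l^k\|_k=e^{-m\psi-g}\cdot e^{-(k-m)\lambda(\psi)} .
\end{equation}
The first factor does not depend on $k$ and lies between two positive constants. The second is at most $1$ everywhere, equals $1$ where $\psi<-1$, and is at most $e^{-(k-m)}$ on $\supp\dbar\chi$, where $\psi>1$. By \eqref{E:limit}, therefore,
\[
\|\dbar\sigma_k\|_k\le C'\big(|\dbar a_{kl}-\dbar\chi|+e^{-(k-m)}|\dbar\chi|\big)\to0
\qquad\text{uniformly on }B_l,
\]
with $C'$ independent of $k$. As $\sigma_k$ is supported in $\bigcup_lB_l\Subset X$, it follows that $\int_X\|\dbar\sigma_k\|_k^2\,dV\to0$.

\smallskip
\emph{Step 3: holomorphic sections.} Theorem~\ref{T:L2} gives sections $u_k$ with
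\[
\dbar u_k=\dbar\sigma_k,\qquad \int_X\|u_k\|_k^2\,dV\to0 .
\]
Then $S_k=\sigma_k-u_k$ is holomorphic. Near $p$ it equals $-u_k$, and $e^{-2g}$ is comparable to $|z|^{-2n}$, which is not integrable at the origin. Hence $S_k(p)=0$.

On the open set $B_l'=B_l\cap\{\psi<-1\}$ we have $\chi=1$, and the norm \eqref{E:norm} is bounded below by a positive constant independent of $k$. So the holomorphic functions
\[
S_k/\tau_l^k=a_{kl}-u_k/\tau_l^k
\]
tend to $1$ in $L^2(B_l')$, and consequently uniformly on compact subsets of $B_l'$. The sets $B_l'$ cover the compact set $K$. Thus $S_k$ has no zeros on $K$ once $k$ is large.
\end{proof}

\begin{Prop}\label{P:form}
Let $K\ne X$ be a convex compact set, and let $V$ be an open neighborhood of $K$. There is a smooth closed $(1,1)$-form $\theta\ge0$ on $X$, with integral class, which vanishes near $K$ and is positive definite on $X\setminus V$. If $K$ is convex with respect to principal hypersurfaces, then $\theta$ can be chosen exact.
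\end{Prop}

\begin{proof}
For $p\notin K$, take $L$ and $s$ as in \eqref{E:convex}, and a metric on $L$ with curvature form $\om_p>0$. The function $\psi_p=-\log\|s\|$ is continuous from $X$ to $(-\infty,+\infty]$, and $dd^c\psi_p=\om_p$ off the zeros of $s$. Multiplying $s$ by a constant, we arrange that $\psi_p<-1$ on $K$. The set $\{\psi_p\le1\}$ is closed in $X$ and does not contain $p$.

If $X$ is projective, let $(\psi_0,\om_0)$ be any one of these pairs. If $X$ is Stein, let $\psi_0$ be a smooth strictly plurisubharmonic exhaustion function with $\psi_0<-1$ on $K$, and let $\om_0=dd^c\psi_0$. In both cases $\{\psi_0\le1\}\setminus V$ is compact, so it is covered by finitely many of the open sets $\{\psi_p>1\}$. Denote the corresponding pairs by $(\psi_j,\om_j)$, $1\le j\le r$. Then
\begin{equation}\label{E:separate}
\max_{0\le j\le r}\psi_j<-1\ \text{ on }K,\qquad
\max_{0\le j\le r}\psi_j>1\ \text{ on }X\setminus V .
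\end{equation}
Apply Lemma~\ref{L:flat} to each pair, with $W=\{\psi_j<\infty\}$, and let $\theta$ be the sum of the resulting forms. It is semipositive, and by \eqref{E:separate} it vanishes near $K$ and is positive definite on $X\setminus V$. Its class is $\sum_j[\om_j]$, which is integral by (A), and is zero if all the bundles are trivial.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:stein}}

Suppose that a Hodge form $\om$ coincides with $dd^c\varphi$ near $K$, and let $p\notin K$. Choose an open set $W$ with $K\subset W\Subset U\setminus\{p\}$ on which $\om=dd^c\varphi$. Since $\varphi>0$ on the compact boundary $bW$, there is an integer $N\ge1$ such that $\psi=N\varphi-2$ exceeds $1$ on $bW$. Then $\{z\in W:\psi(z)\le1\}$ is compact, $\psi\le-2$ on $K$, and $dd^c\psi=N\om$ on $W$. By (A), $N\om$ is the curvature form of a line bundle $L$. Proposition~\ref{P:section} now gives a section of a positive bundle $L^k$ satisfying \eqref{E:convex}, so $K$ is convex. If $X$ is Stein and $\om$ is exact, we take $L$ trivial, and the section is a holomorphic function on $X$.

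Conversely, suppose that $K$ is convex. Note that $K\ne X$, since a compact manifold carries no strictly plurisubharmonic function. Choose an open set $V$ with $K\subset V\Subset U$, a function $\chi\in\cont_0^\infty(U)$ equal to $1$ on $V$, and a form $\theta$ as in Proposition~\ref{P:form}. For an integer $M\ge1$, put
\[
\om=dd^c(\chi\varphi)+M\theta .
\]
On $V$ we have $\om\ge dd^c\varphi>0$, with $\om=dd^c\varphi$ near $K$. Outside $\supp\chi$ we have $\om=M\theta>0$. On the remaining compact set $\supp\chi\setminus V$ the form $\theta$ is positive definite, so $\om>0$ there when $M$ is large. Finally, the class $[\om]=M[\theta]$ is integral, and it is zero if $\theta$ is exact, as we may assume when $K$ is convex with respect to principal hypersurfaces. Both theorems are proved. \qed

\section{Proof of Theorem~\ref{T:char}}

Let $K$ be convex, and let $V$ be an open neighborhood of $K$. Take $\psi_0,\dots,\psi_r$, $\om_0$ and $\theta$ from the proof of Proposition~\ref{P:form}. The function $\psi_0$ is bounded below, so $\psi_0>-M$ for some integer $M\ge1$. With $\lambda(+\infty)=+\infty$, define
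\[
\rho=\psi_0+M\sum_{j=0}^r\lambda(\psi_j).
\]
This function is continuous from $X$ to $(-\infty,+\infty]$. On the open set $\{\rho<\infty\}$ it is smooth and satisfies $dd^c\rho=\om_0+M\theta$. The right-hand side is a Hodge form on all of $X$, and it is exact in the principal case. By \eqref{E:separate}, $\rho<0$ on $K$ and $\rho>0$ on $X\setminus V$. Hence $\Om=\{\rho<0\}$ is a neighborhood of $K$ of the required kind contained in $V$.

Conversely, assume that such a basis exists, and let $p\notin K$. Pick a relatively compact member $\Om=\{\rho<0\}$ of the basis with $p\notin\Om$, and $\delta>0$ with $\rho\le-\delta$ on $K$. The set $K'=\{\rho+\delta\le0\}$ is a compact subset of $\Om$ containing $K$. Theorem~\ref{T:main} or~\ref{T:stein}, applied to $\rho+\delta$, gives a divisor of the required type that contains $p$ and misses $K'$, hence also $K$. \qed

\end{document}
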